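\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\case}[1]{\smallskip\par\noindent #1}
\newcommand{\Remark}{\medskip\par\noindent{\it Remark.} }

\title{\bf Short proofs of the classification of singular solutions of an elliptic equation with mixed absorption-reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give elementary proofs of the classification, due to Bidaut-V\'eron, Garcia-Huidobro and V\'eron, of the positive solutions of $-\Delta u+u^p-M|\nabla u|^q=0$, $1<q<p$. A single reflection shows that all separable solutions are radial, which proves their theorem on the sphere and removes its restriction on $M$. The behaviour of radial solutions near $0$ and at infinity is obtained by comparison with powers and by integrating a linear first order equation. The same reflection shows that every isolated singularity is radial up to a bounded function.
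\end{abstract}

\noindent{\it 2010 Mathematics Subject Classification:} 35J61, 35B06, 35B40.\smallskip

\noindent{\it Keywords:} isolated singularities, separable solutions, comparison principle, reflection.

\tableofcontents

\section{Introduction}

This note is concerned with the positive $C^2$ solutions of
\begin{equation}\label{E}
\CL u:=-\Delta u+u^p-M|\nabla u|^q=0,\qquad 1<q<p,
\end{equation}
in a punctured or exterior domain of $\R^N$. Their classification is due to V\'eron \cite{V1,V2} when $M=0$, and to Bidaut-V\'eron, Garcia-Huidobro and V\'eron \cite{BGV} when $M>0$. The central result of \cite{BGV} is its Theorem 1.1 on separable solutions. We prove it in a stronger form, and we also prove the accompanying description of radial solutions, \cite[Proposition 1.6, Theorems 1.7--1.10]{BGV}. The existence and uniqueness theorems for other solutions are not revisited. We keep the notation
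$$
\alpha=\frac2{p-1},\qquad \beta=\frac{2-q}{q-1},\qquad \gamma=\frac q{p-q},\qquad \sigma=(p+1)q-2p,
$$
$$
K=N-2-\alpha,\qquad \kappa=N-2-\beta=\frac{(N-1)q-N}{q-1}.
$$
Thus $K<0$ if $N\le2$, and $K$ has the sign of $p-\frac N{N-2}$ if $N\ge3$. Also
$$
\gamma-\alpha=\frac{\sigma}{(p-1)(p-q)},\qquad \alpha-\beta=\frac{\sigma}{(p-1)(q-1)}.
$$

We begin with $q=\frac{2p}{p+1}$, that is $\sigma=0$. The function $u(r,s)=r^{-\alpha}\omega(s)$ solves \eqref{E} in $\R^N\setminus\{0\}$ exactly when
\begin{equation}\label{S}
-\Delta'\omega+\alpha K\omega+\omega^p-M\left(\alpha^2\omega^2+|\nabla'\omega|^2\right)^{\frac p{p+1}}=0\quad\text{on }S^{N-1}.
\end{equation}
A positive constant solves \eqref{S} if and only if it is a zero of
$$
\CP_M(c)=c^{p-1}-M\alpha^qc^{q-1}+\alpha K .
$$
When $K>0$ we put $m^*=(p+1)\left(\frac{(N-2)p-N}{2p}\right)^{\frac p{p+1}}$.

\begin{theorem}\label{T1}
Let $N\ge2$, $p>1$ and $M\in\R$. Every positive solution of \eqref{S} is constant. Furthermore,
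\case{1-} if $K<0$, or if $K=0$ and $M>0$, there is exactly one positive solution, $x_M$;
\case{2-} if $K=0$ and $M\le0$, or if $K>0$ and $M<m^*$, there is none;
\case{3-} if $K>0$ and $M=m^*$, there is exactly one, $x_{m^*}$;
\case{4-} if $K>0$ and $M>m^*$, there are exactly two, $x_{1,M}<x_{2,M}$.
\end{theorem}

In \cite{BGV} assertion 4 is obtained from the Weitzenb\"ock formula, and only for $M$ below a second threshold $\tilde m$. For larger $M$ bounds are given on possible non-constant solutions. Here all cases are treated at once by comparing $r^{-\alpha}\omega$ with its mirror image in $\R^N$.

Next we turn to radial solutions, for any $q\in(1,p)$ and $M>0$. We set
$$
X_M=(M\gamma^q)^{\frac1{p-q}},\qquad x_0=(\alpha|K|)^{\frac1{p-1}},\qquad \xi_M=\frac1\beta\Big(\frac\kappa M\Big)^{\frac1{q-1}},
$$
the last one when $\beta,\kappa>0$. We write $f\sim g$ when $f/g\to1$, and $k$ denotes some positive constant.

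\begin{theorem}\label{T2}
Let $N\ge1$, $M>0$, and assume $\sigma>0$ or $K<0$. Let $u$ be a positive radial solution of \eqref{E} in $B_R\setminus\{0\}$, unbounded near $0$. Then, as $r\to0$,
\case{1-} either $u\sim X_Mr^{-\gamma}$, $u\sim x_Mr^{-\alpha}$ or $u\sim x_0r^{-\alpha}$, according as $\sigma>0$, $\sigma=0$ or $\sigma<0$;
\case{2-} or $N\ge2$, $q\le2$, and the following holds:
\case{2-a-} if $q<\frac N{N-1}$, then $u\sim kr^{2-N}$ for $N\ge3$ and $u\sim k|\ln r|$ for $N=2$;
\case{2-b-} if $q=\frac N{N-1}$, then $u\sim\frac1{N-2}\left(\frac{N-1}M\right)^{N-1}r^{2-N}|\ln r|^{1-N}$ for $N\ge3$ and $u\sim\frac1M\ln|\ln r|$ for $N=2$;
\case{2-c-} if $\frac N{N-1}<q<2$, then $u\sim\xi_Mr^{-\beta}$;
\case{2-d-} if $q=2$ and $N\ge3$, then $u\sim\frac{N-2}M|\ln r|$.
\end{theorem}

If $\sigma\le0$ and $K<0$, then $\beta\ge\alpha>N-2$, so only 1 and 2-a can occur. Hence Theorem \ref{T2} contains \cite[Theorems 1.7 and 1.8]{BGV}. The formulas in 2-b and 2-c correct misprints in the statement of Theorem 1.7 there.

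\begin{theorem}\label{T3}
Let $N\ge1$, $M>0$, and let $u$ be a positive radial solution of \eqref{E} in $B_R^c$. As $r\to\infty$ the following holds.
\case{1-} If $\sigma>0$, then $u\sim x_0r^{-\alpha}$ when $K<0$, $u\sim kr^{2-N}$ when $K>0$, and
$$u\sim\Big(\frac{N-2}{\sqrt2}\Big)^{N-2}r^{2-N}(\ln r)^{\frac{2-N}2}\quad\text{when }K=0.$$
\case{2-} If $\sigma=0$, then either $r^\alpha u$ tends to a positive zero of $\CP_M$, or $K>0$ and $u\sim kr^{2-N}$.
\case{3-} If $\sigma<0$, then either $u\sim X_Mr^{-\gamma}$, or $N\ge3$, $q>\frac N{N-1}$ and one of $u\sim\xi_Mr^{-\beta}$, $u\sim kr^{2-N}$ holds.
\end{theorem}

These assertions contain, in order, Theorem 1.9, Proposition 1.6 and Theorem 1.10 of \cite{BGV}. The original proofs of the radial results rely on phase plane analysis, on an energy function with LaSalle's principle, on gradient estimates from \cite{BGV2}, and on the results of \cite{V1,V2}. Dynamical systems are also the main tool in later work on related equations \cite{BV,BGV3}, and we know of no other proof for \eqref{E}. None of these tools is used below. We need only the maximum principle and the elementary theory of ordinary differential equations.

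The last result is a by-product and is not used for the three preceding ones. It yields convergence properties conjectured in \cite[Sections 4.3 and 4.4]{BGV}.

\begin{theorem}\label{T4}
Let $N\ge2$, $M>0$, and let $u$ be a positive solution of \eqref{E} in a punctured ball centred at $0$. There is a nonnegative radial solution $U$ such that $u-U$ is bounded near $0$. In particular Theorem \ref{T2} holds for non-radial solutions.
\end{theorem}

The reflection method goes back to Alexandrov, Serrin \cite{Se} and Gidas, Ni and Nirenberg \cite{GNN}. For its use with singular solutions see \cite{CGS,CLN}. When a comparison principle is available the plane need not be moved. This is familiar for parabolic equations, see \cite{AC} and \cite[Lemma 2.2]{ILV}. From \cite{BGV} we borrow the slope function $-ru'/u$ and the integration of the radial Riccati equation. The barrier in the Appendix is of Keller--Osserman type \cite{Ke,Os}, and the penalization in Lemma \ref{Llim} is the usual Omori--Yau device.

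\section{The equation on the sphere}

\subsection{Proof of Theorem \ref{T1}: positive solutions}

We recall the comparison principle, which holds for every $M\in\R$.

\begin{lemma}\label{Lcomp}
Let $G\subset\R^N$ be open and let $u,v\in C^2(G)$ be nonnegative, with $\CL u\le0\le\CL v$. If $\limsup(u-v)\le0$ at each point of $\partial G$, and at infinity when $G$ is unbounded, then $u\le v$.
\end{lemma}

\begin{proof}
Otherwise $u-v$ attains a positive maximum in $G$. At that point $\nabla u=\nabla v$ and $\Delta u\le\Delta v$, so $\CL u-\CL v\ge u^p-v^p>0$, a contradiction.
\end{proof}

Let $\omega$ be a positive solution of \eqref{S}. The solution $u=r^{-\alpha}\omega$ of \eqref{E} tends to $\infty$ at $0$ and to $0$ at infinity. Take $0<|x|<|y|$. Let $H$ be the open half-space of points closer to $y$ than to $x$, and let $z\mapsto z^*$ be the reflection in $\partial H$. Then $0\notin\overline H$, and $u^*(z)=u(z^*)$ solves \eqref{E} in $H\setminus\{0^*\}$. The difference $u-u^*$ vanishes on $\partial H$, tends to $0$ at infinity and tends to $-\infty$ at $0^*$. By Lemma \ref{Lcomp},
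$$u(y)\le u^*(y)=u(x).$$
Letting $|y|\downarrow|x|$ gives $\omega(s')\le\omega(s)$ for all $s,s'\in S^{N-1}$. Hence $\omega$ is constant.

\subsection{Proof of Theorem \ref{T1}: the number of constants}

With $z=c^{\frac{p-1}{p+1}}$, the equation $\CP_M(c)=0$ reads
$$M\alpha^{q}=z^p+\frac{\alpha K}z,\qquad z>0.$$
The right-hand side increases from $-\infty$ to $\infty$ if $K<0$, and from $0$ to $\infty$ if $K=0$. If $K>0$ it decreases from $\infty$ to the value $(p+1)(\alpha K/p)^{\frac p{p+1}}=m^*\alpha^q$, and then increases to $\infty$. This gives 1--4.\qed

\Remark The remaining assertion of \cite[Theorem 1.1]{BGV} is a numerical estimate of
$$\tilde m=\frac{(p+1)^2}2\left(\frac{(N-2)p^2-N-2}{4p^2}\right)^{\frac p{p+1}}\qquad(K>0).$$
This number no longer plays a role, but we check the estimate for completeness. Since $(N-2)p^2-N-2=(p+1)((N-2)p-N)+2(p-1)$, we have $\tilde m/m^*>g(p):=\frac{p+1}2\big(\frac{p+1}{2p}\big)^{\frac p{p+1}}$. Moreover $(p+1)^2(\ln g)'=p+\ln\frac{p+1}{2p}>0$. Therefore
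$$g(p)>g\Big(\frac N{N-2}\Big)=\frac{N-1}{N-2}\Big(\frac{N-1}N\Big)^{\frac N{2(N-1)}}>g(1)=1.$$

\section{The radial case}

Here $M>0$, $t=\ln r$, and $u$ is a positive radial solution near one of the two {\it ends} $r=0$, $r=\infty$. All limits are taken at that end. We set
$$w=r^\mu u,\qquad\text{where }\ \mu=\max\{\alpha,\gamma\}\text{ at }0\ \text{ and }\ \mu=\min\{\alpha,\gamma\}\text{ at }\infty.$$
By Proposition \ref{KO} with $\rho=r/2$, the function $w$ is bounded. In particular $u\to0$ at infinity. We show first that $w$ has a limit. If this limit is zero, we show that the absorption term is an integrable perturbation, except in one borderline case.

\subsection{The leading term}

Put $e_1=r^{(p-1)(\mu-\alpha)}$ and $e_2=r^{(p-q)(\mu-\gamma)}$. Their limits $\bar e_1,\bar e_2$ belong to $\{0,1\}$. For any nonnegative $C^2$ function $f(t)$,
\begin{equation}\label{id}
\begin{split}
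r^{\mu p}\CL(r^{-\mu}f)={}&f^p-Me_2|\mu f-f_t|^q\\
&-e_1\big(f_{tt}+(N-2-2\mu)f_t-\mu(N-2-\mu)f\big).
\end{split}
\end{equation}
When $f$ is a constant $c$, this tends to
$$F(c)=c^p-M\bar e_2\mu^qc^q+\bar e_1\mu(N-2-\mu)c.$$
If $\mu=\gamma\ne\alpha$, the only positive zero of $F$ is $X_M$. If $\mu=\alpha\ne\gamma$, it is $x_0$ when $K<0$, and there is none when $K\ge0$. If $\alpha=\gamma$, then $F(c)=c\,\CP_M(c)$.

\begin{lemma}\label{Llim}
The function $w$ converges to a zero $\ell\ge0$ of $F$.
\end{lemma}

\begin{proof}
Suppose $\liminf w<c<\limsup w$. We may choose $c$ with $F(c)\ne0$. If $F(c)>0$, then $cr^{-\mu}$ is a supersolution near the end. Lemma \ref{Lcomp}, applied between radii where $w<c$, gives $w\le c$ near the end, which is absurd. The case $F(c)<0$ is symmetric. So $w$ has a limit $\ell$.

Let $\eta>0$. For $|T|$ large, $w-\eta(t-T)^2$ has an interior maximum in $[T-1,T+1]$. At that point $|w_t|\le2\eta$ and $w_{tt}\le2\eta$. We insert this in \eqref{id} with $f=w$, then let $|T|\to\infty$ and $\eta\to0$, and get $F(\ell)\le0$. A minimum of $w+\eta(t-T)^2$ gives $F(\ell)\ge0$.
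\end{proof}

If $\ell>0$ we obtain Theorem \ref{T2}-1 and the alternatives of Theorem \ref{T3} in which $r^\mu u$ has a positive limit. {\it In the rest of this section we assume $\ell=0$}, and also that $u$ is unbounded if the end is $0$.

\subsection{The perturbed Riccati equation}

At a critical point $u''=u^p>0$, so there is at most one such point. Hence $v:=-u'$ is positive near the end. Define
$$S=\frac{rv}u,\qquad A=\frac{ru^p}v,\qquad B=Mrv^{q-1},\qquad W=r^{N-1}v .$$
Then $u_t=-Su$, and \eqref{E} becomes
\begin{equation}\label{SW}
W_t=(B-A)W,\qquad S_t=S(S+2-N+B-A).
\end{equation}
Let $Z=W^{1-q}$ and $\lambda=(q-1)\kappa$. We have $BZ=Me^{-\lambda t}$, so $Z$ solves the linear equation
\begin{equation}\label{Z}
Z_t=(q-1)\big(AZ-Me^{-\lambda t}\big).
\end{equation}

\begin{lemma}\label{Lric}
Assume that $A$ is integrable with respect to $t$ near the end, and consider the behaviours
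$$
{\rm(a)}\ v\sim kr^{1-N},\qquad
{\rm(b)}\ v\sim\Big(\frac{N-1}{Mr|\ln r|}\Big)^{N-1},\qquad
{\rm(c)}\ v\sim\Big(\frac\kappa{Mr}\Big)^{\frac1{q-1}}.
$$
\case{1-} At $0$, {\rm(a)}, {\rm(b)} or {\rm(c)} holds according as $\kappa<0$, $\kappa=0$ or $\kappa>0$.
\case{2-} At $\infty$, necessarily $\kappa>0$, and {\rm(a)} or {\rm(c)} holds.
\end{lemma}

\begin{proof}
Equation \eqref{Z} has a positive integrating factor $E$ tending to $1$, with
$$(EZ)_t=-(q-1)MEe^{-\lambda t}.$$
As $t\to-\infty$, the function $EZ$ increases to a finite positive limit if $\lambda<0$. It is equivalent to $(q-1)M|t|$ if $\lambda=0$, and to $\frac M\kappa e^{-\lambda t}$ if $\lambda>0$. These are (a), (b) and (c).

As $t\to\infty$, the positivity of $EZ$ forces $\lambda>0$, and $EZ$ decreases to a limit. If the limit is positive we get (a). If it is zero, then $Z\sim\frac M\kappa e^{-\lambda t}$, which is (c).
\end{proof}

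\subsection{Estimates near $0$}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\nu=\min\{N-2,\beta\}\ge-1$. The hypothesis ``$\sigma>0$ or $K<0$'' means $\nu<\alpha$. So we can fix $s$ with
$$s>\max\{\nu,0\}\quad\text{and}\quad ps<\nu+2 .$$

{\it Step 1: lower bounds.} Dropping the term $AZ$ in \eqref{Z} gives
$$Z(t)\le Z(t_0)+(q-1)M\int_t^{t_0}e^{-\lambda\tau}d\tau\qquad\text{for }t<t_0.$$
Hence $Z\le(\frac M\kappa+o(1))e^{-\lambda t}$ if $\kappa>0$, and $Z\le C|t|$ if $\kappa\le0$. In both cases, for every $\epsilon>0$,
\begin{equation}\label{low}
\liminf B\ge\max\{\kappa,0\}=N-2-\nu\qquad\text{and}\qquad v\ge r^{-1-\nu+\epsilon}\ \text{ near }0.
\end{equation}

{\it Step 2: upper bound.} We have $A=w^{p-1}/S$ if $\mu=\alpha$, and $A=Bw^{p-q}/(MS^q)$ if $\mu=\gamma$. Since $w\to0$, it follows that $A=o(1+B)$ on the set $\{S\ge s\}$. On this set \eqref{SW} and \eqref{low} yield
$$S_t\ge S\big(s-\nu-o(1)\big)\ge\tfrac12s(s-\nu)>0\qquad\text{near }t=-\infty.$$
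So, as $t$ decreases, $S$ falls below $s$ and never returns to $s$. Therefore $u\le Cr^{-s}$.

{\it Step 3: conclusion.} By the two steps, $A\le Cr^{\nu+2-ps-\epsilon}$. For small $\epsilon$ the exponent is positive, so Lemma \ref{Lric}-1 applies. If $N=1$ we have (a), and if $N\ge2$ and $q>2$ we have (c). In both cases $v$ is integrable at $r=0$, which is excluded since $u$ is unbounded. In the other cases, integrating (a) gives 2-a, integrating (b) gives 2-b, and integrating (c) gives 2-c and 2-d.
\end{proof}

\subsection{Estimates at infinity}

\begin{proof}[Proof of Theorem \ref{T3}]
With $\xi=r^\beta u$ and $\zeta=r^\alpha u$, the equation for $S$ reads
\begin{equation}\label{Sinf}
S_t=S(S+2-N)+M\xi^{q-1}S^q-\zeta^{p-1}.
\end{equation}

{\it Step 1: $\xi$ is bounded and $\zeta\to0$.} If $\sigma\ge0$, then $\xi\le\zeta=w\to0$. Let $\sigma<0$, so that $\mu=\gamma<\alpha<\beta$. For $\phi=cr^{-\gamma}$, formula \eqref{id} gives
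$$c^{-q}r^{\gamma p}\CL\phi=c^{p-q}-M\gamma^q+\gamma(N-2-\gamma)(r^\beta\phi)^{1-q}.$$
If $\xi$ were unbounded, we could choose $r_0$ with $c=w(r_0)$ small and $\xi(r_0)$ large. Since $r^\beta\phi\ge\xi(r_0)$ for $r\ge r_0$, the function $\phi$ would be a subsolution there. Lemma \ref{Lcomp} would give $w\ge c$ for $r\ge r_0$, contrary to $\ell=0$. So $\xi$ is bounded and $\zeta=O(r^{\alpha-\beta})$.

{\it Step 2: bounds on the slope.} By \eqref{Sinf}, $S_t\ge S(S+2-N)-o(1)$. Since $S$ does not blow up in finite time, $\limsup S\le\max\{N-2,0\}$. On the other hand $w_t=(\mu-S)w$ and $w\to0$ imply $\limsup S\ge\mu$. Hence $N-2\ge\mu$, and in particular $N\ge3$.

Since $\xi$ is bounded, \eqref{Sinf} now provides $s>0$ such that $S_t\le-S/2$ whenever $S\le s$. If $S$ reached $s$, it would decay exponentially, and $u$ would not tend to $0$. Thus $S>s$ for large $t$, and
$$A=\zeta^{p-1}/S\le\zeta^{p-1}/s.$$

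{\it Step 3: the case $\sigma<0$.} By Steps 1 and 2, $A$ decays exponentially in $t$. We apply Lemma \ref{Lric}-2 and integrate $v$ over $(r,\infty)$. This proves assertion 3.

{\it Step 4: the case $\sigma\ge0$.} Here $\mu=\alpha$, so $K\ge0$ by Step 2. Since $\xi\to0$ and $S$ is bounded, $S_t=S(S+2-N)+o(1)$. Together with $S>s$ this forces $\liminf S\ge N-2$, hence $S\to N-2$.

If $K>0$, then $\zeta=w$ decays exponentially, and so does $A$. In Lemma \ref{Lric}-2 the behaviour (c) is impossible, because $B=M(\xi S)^{q-1}\to0$. Therefore $u\sim kr^{2-N}$.

If $K=0$, then $\frac{2p}{p+1}=\frac N{N-1}$, so $\lambda$ has the sign of $\sigma$. Moreover
$$W=wS\to0,\qquad A=W^{p-1}S^{-p},\qquad B=MW^{q-1}e^{-\lambda t}.$$
For $\sigma=0$ we get $A=o(B)$, so $W$ is eventually increasing, which is impossible. For $\sigma>0$ the function $B$ is integrable, and by \eqref{SW}
$$(W^{1-p})_t+(p-1)BW^{1-p}=(p-1)S^{-p}.$$
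The integrating factor has a positive finite limit, so $W^{1-p}\sim(p-1)(N-2)^{-p}t$. As $p-1=\frac2{N-2}$, this means $w^{-\frac2{N-2}}\sim\frac{2t}{(N-2)^2}$. Assertions 1 and 2 follow.
\end{proof}

\section{Isolated singularities of non-radial solutions}

Let $N\ge2$, $M>0$, let $u$ be a positive solution in $\overline B_R\setminus\{0\}$, and put $c=\max_{\partial B_R}u$.

\begin{lemma}\label{Losc}
If $0<|x|\le|y|\le R$, then $u(y)\le u(x)+c$.
\end{lemma}

\begin{proof}
By continuity we may assume $|x|<|y|<R$. Define $H$, $z^*$ and $u^*$ as in Section 2.1, and let $D=H\cap B_R$. On $\overline D$ the function $u$ is $C^2$ and $|z^*|\le|z|$, so $u^*$ is a solution in $\overline D\setminus\{0^*\}$. Set
$$b=Mq\max_{\overline D}|\nabla u|^{q-1},\qquad\Gamma(z)=\int_{|z^*|}^R\rho^{1-N}e^{b\rho}\,d\rho .$$
Then $\Gamma\ge0$ on $\overline D\setminus\{0^*\}$, $\Gamma\to\infty$ at $0^*$, and $\Delta\Gamma=-b|\nabla\Gamma|$.

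For $\epsilon>0$ the function $h=u-u^*-\epsilon\Gamma$ is at most $c$ on $\partial D$, and tends to $-\infty$ at $0^*$ if this point lies in $\overline D$. If $\sup h>c$, then $h$ has an interior maximum. At that point $u>u^*$ and $|\nabla u-\nabla u^*|=\epsilon|\nabla\Gamma|$. By convexity, $M(|\nabla u|^q-|\nabla u^*|^q)\le\epsilon b|\nabla\Gamma|$, whence
$$0\ge\Delta h=u^p-(u^*)^p-M\big(|\nabla u|^q-|\nabla u^*|^q\big)+\epsilon b|\nabla\Gamma|>0 .$$
This contradiction shows that $h\le c$. We evaluate at $y$ and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
For $a\ge0$ let $U_a$ solve the radial equation with $U_a(R)=a$, $U_a'(R)=0$, on the maximal interval $(\rho_a,R]$. Then $U_0=0$. For $a>0$ every critical point is a strict minimum, so $U_a$ is decreasing, and
$$0\le-r^{N-1}U_a'(r)\le\int_r^R\rho^{N-1}U_a^p\,d\rho.$$
Hence $U_a$ tends to $\infty$ at $\rho_a$ if $\rho_a>0$, and we set $U_a=\infty$ on $(0,\rho_a]$. By continuous dependence and monotonicity in $r$, the map $a\mapsto U_a(r)\in[0,\infty]$ is continuous for each $r\in(0,R]$.

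Since $U_0=0$ and $U_a\ge a$, for each $\epsilon<R/4$ there is $a_\epsilon$ such that $U_{a_\epsilon}(\epsilon)=\min_{|x|=\epsilon}u$. Proposition \ref{KO} gives $a_\epsilon\le U_{a_\epsilon}(R/2)\le C_0$, with $C_0$ independent of $\epsilon$. By Lemma \ref{Losc}, the inequalities
$$u\le U_{a_\epsilon}+c,\qquad U_{a_\epsilon}\le u+C_0$$
hold on the boundary of the annulus $\{\epsilon<|x|<R\}$. Their right-hand sides are supersolutions, so they hold inside by Lemma \ref{Lcomp}. If $a$ is a limit point of $a_\epsilon$ as $\epsilon\to0$, then $U=U_a$ satisfies both inequalities in $B_R\setminus\{0\}$. In particular it is finite there, and $u-U$ is bounded.
\end{proof}

\Remark Let $\sigma=0$ and $K>0$, a case not covered by Theorem \ref{T2}. Then either $|x|^\alpha u(x)$ tends to a positive zero of $\CP_M$ as $x\to0$, or $u$ is bounded. Indeed, we may assume $U>0$ and apply Lemma \ref{Llim} to $U$. If $\ell=0$, we compare $U$ with $\epsilon r^{-\alpha}+U(R)$, which is a supersolution for small $\epsilon$, and obtain $U\le U(R)$.

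\appendix
\section{Appendix: the a priori estimate}

The following estimate is known, see \cite{BGV2} and the Appendix of \cite{BGV}. We include its proof.

\begin{proposition}\label{KO}
Let $M>0$ and let $u$ be a nonnegative solution of \eqref{E} near $\overline B_\rho(y)$. Then $u(y)\le C(\rho^{-\alpha}+\rho^{-\gamma})$, where $C=C(N,p,q,M)$.
\end{proposition}

\begin{proof}
Let $m=\max\{\alpha,\gamma\}$, $h=1-|x-y|^2/\rho^2$ and $\Phi=\Lambda h^{-m}$. In $B_\rho(y)$ we have $0<h\le1$, and
$$\Delta\Phi\le C_1\Lambda\rho^{-2}h^{-m-2},\qquad M|\nabla\Phi|^q\le C_1\Lambda^q\rho^{-q}h^{-(m+1)q}.$$
Both $m+2$ and $(m+1)q$ are at most $mp$. Hence
$$\CL\Phi\ge h^{-mp}\big(\Lambda^p-C_1\Lambda\rho^{-2}-C_1\Lambda^q\rho^{-q}\big)\ge0$$
for $\Lambda=C(\rho^{-\alpha}+\rho^{-\gamma})$ with $C$ large. Since $\Phi\to\infty$ on $\partial B_\rho(y)$, Lemma \ref{Lcomp} gives $u(y)\le\Lambda$.
\end{proof}

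\begin{thebibliography}{99}

\bibitem{AC} D. G. Aronson, L. A. Caffarelli, The initial trace of a solution of the porous medium equation, {\it Trans. Amer. Math. Soc.} 280 (1983), 351--366.

\bibitem{BGV} M.-F. Bidaut-V\'eron, M. Garcia-Huidobro, L. V\'eron, Singular solutions of some elliptic equations involving mixed absorption-reaction, arXiv:2107.13399 (2021). Statement numbers refer to this version.

\bibitem{BGV2} M.-F. Bidaut-V\'eron, M. Garcia-Huidobro, L. V\'eron, Measure data problems for a class of elliptic equations with mixed absorption-reaction, hal-03147340 (2021).

\bibitem{BGV3} M.-F. Bidaut-V\'eron, M. Garcia-Huidobro, L. V\'eron, Local and global properties of solutions of an elliptic equation involving exponential and gradient reaction, arXiv:2606.06206 (2026).

\bibitem{BV} M.-F. Bidaut-V\'eron, L. V\'eron, A dynamical system approach to the Chandrasekhar--Hamilton--Jacobi equation, {\it C. R. Math.} 363 (2025), 1177--1217.

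\bibitem{CGS} L. A. Caffarelli, B. Gidas, J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, {\it Comm. Pure Appl. Math.} 42 (1989), 271--297.

\bibitem{CLN} L. A. Caffarelli, Y. Y. Li, L. Nirenberg, Some remarks on singular solutions of nonlinear elliptic equations. I, arXiv:0904.2814 (2009).

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry and related properties via the maximum principle, {\it Comm. Math. Phys.} 68 (1979), 209--243.

\bibitem{ILV} R. G. Iagar, Ph. Lauren\c{c}ot, J. L. V\'azquez, Asymptotic behaviour of a nonlinear parabolic equation with gradient absorption and critical exponent, arXiv:1002.2094 (2010).

\bibitem{Ke} J. B. Keller, On solutions of $\Delta u=f(u)$, {\it Comm. Pure Appl. Math.} 10 (1957), 503--510.

\bibitem{Os} R. Osserman, On the inequality $\Delta u\ge f(u)$, {\it Pacific J. Math.} 7 (1957), 1641--1647.

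\bibitem{Se} J. Serrin, A symmetry problem in potential theory, {\it Arch. Rational Mech. Anal.} 43 (1971), 304--318.

\bibitem{V1} L. V\'eron, Singular solutions of some nonlinear elliptic equations, {\it Nonlinear Anal.} 5 (1981), 225--242.

\bibitem{V2} L. V\'eron, Comportement asymptotique des solutions d'\'equations elliptiques semi-lin\'eaires dans $\R^N$, {\it Ann. Mat. Pura Appl.} 127 (1981), 25--50.

\end{thebibliography}
\end{document}
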